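\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Factored Arrangements with Non-aspherical Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paris proved that factored real arrangements of rank three are $K(\pi,1)$, and
Falk and Randell asked whether factored arrangements of every rank are. We give
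real, inductively factored counterexamples in every rank at least four. The
smallest has ten hyperplanes, and the third homology of its fundamental group
has infinite rank.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A central arrangement $\A$ of complex hyperplanes is called $K(\pi,1)$ if its
complement $M$ is aspherical. Few conditions on the intersection lattice are
known to force this property. The best known is supersolvability, which makes
$M$ an iterated bundle of punctured complex lines, see~\cite{OT}. The cohomology
of $M$ is then, as a graded group, the tensor product of the cohomologies of
the fibers.

Factored arrangements are those whose cohomology splits in this way, whether or
not the splitting comes from a fibration. Given a partition
$\A=\B_1\sqcup\dots\sqcup\B_\ell$, let $V_i\subset H^*(M,\Z)$ be spanned by $1$
and the logarithmic classes of the hyperplanes in $\B_i$. The arrangement is
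\emph{factored} if, for some partition, the product map
$V_1\otimes\dots\otimes V_\ell\to H^*(M,\Z)$ is bijective. Terao~\cite{Te}
characterized such partitions combinatorially. Jambu and Paris~\cite{JP}
introduced the subclass of \emph{inductively factored} arrangements, which
contains the supersolvable arrangements and consists of inductively free ones.

Paris~\cite{Pa} proved that the complexification of a factored real arrangement
of rank three is $K(\pi,1)$. In their survey~\cite{FR}, Falk and Randell ask
whether factored arrangements of arbitrary rank are $K(\pi,1)$. The corresponding
question for free arrangements was answered negatively by Edelman and
Reiner~\cite{ER}. Their examples are real and of rank three, so by the theorem of
Paris they are not factored.

We show that the question of Falk and Randell has a negative answer. For $r\ge2$
put $\zeta=\exp(2\pi i/r)$, and let $\A_{r,k}$ be the arrangement in $\C^{k+1}$
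defined by
\begin{equation}
\label{eq:Q}
z_0\cdot\prod_{i=1}^{k}(z_i^r-z_0^r)\cdot
(z_1-z_2)\cdots(z_{k-1}-z_k)(z_k-\zeta z_1).
\end{equation}

\begin{theorem}
\label{th:main}
Let $r\ge2$ and $k\ge3$. Let $M$ be the complement of $\A_{r,k}$, and let
$G=\pi_1(M)$.
\begin{enumerate}
\item The arrangement $\A_{r,k}$ is inductively factored, with blocks of sizes
$1,r+1,\dots,r+1$. All its proper localizations are supersolvable.
\item The group $H_k(G,\Z)$ has infinite rank. In particular, $\A_{r,k}$ is not
$K(\pi,1)$.
\item We have $\pi_j(M)=0$ for $2\le j\le k-2$, while $\pi_{k-1}(M)$ is not
finitely generated as a $\Z G$-module.
\end{enumerate}
\end{theorem}

For $r=2$ these are subarrangements of the Coxeter arrangements of type $B$. The
first consists of the ten hyperplanes
\[
z_0\,(z_1^2-z_0^2)(z_2^2-z_0^2)(z_3^2-z_0^2)(z_1-z_2)(z_2-z_3)(z_3+z_1)=0.
\]
Together with the theorem of Paris, this settles the real case in every rank: all
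factored real arrangements of rank $\ell$ are $K(\pi,1)$ if and only if
$\ell\le3$. Asphericity is often disproved by finding a localization which is not
$K(\pi,1)$. Part~(1) shows that no such localization exists here, and part~(3)
shows that the first non-zero higher homotopy group can occur in any degree.

The arrangements themselves have been studied for another purpose. Members of the
family appear in the work of DiPasquale and Wakefield~\cite{DW} and of
DiPasquale~\cite{Di}, as free arrangements with a non-free restriction. Their
groups are relatives of the groups of Stallings~\cite{St} and Bieri~\cite{Bi}.
Indeed, the restriction of $\A_{r,3}$ to $z_0=0$ is a well-known arrangement of
six projective lines, which is not factored. The failure of finiteness for its
group goes back to Arvola, and the identification with Stallings' group to Matei
and Suciu, see~\cite{CFR}.

The proof treats the projectivized complement as a space of $k$ points on a
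punctured plane $\Sigma$. Consecutive points must be distinct, and the last must
avoid a rotated copy of the first. Cutting this cycle of conditions open gives an
aspherical space. A Lefschetz argument, in the spirit of Bestvina and
Brady~\cite{BB} and of Dimca, Papadima and Suciu~\cite{DPS}, shows that suitable
coverings of the two spaces agree in low dimensions. We then find that $H_k(G,\Z)$
receives a class from every twisted conjugacy class of $\pi_1(\Sigma)$, with only
finitely many relations among them.

Section~\ref{sec:lef} contains the Lefschetz lemma. In Section~\ref{sec:arr} we
prove part~(1) of the theorem and describe the coverings that we need.
Parts~(2) and~(3) are proved in Section~\ref{sec:main}.
Section~\ref{sec:quest} lists some questions that we leave open.

\section{A Lefschetz lemma}
\label{sec:lef}

A map is \emph{$m$-connected} if it is bijective on $\pi_j$ for $j<m$ and
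surjective on $\pi_m$. This property is preserved by composition, by homotopy
pushout, and by pullback along a covering. All homology groups have integer
coefficients.

Let $\overline Y$ be a compact complex manifold of dimension $k\ge2$, let $\HH$
be a finite family of smooth closed complex hypersurfaces, and let $Y$ be the
complement of their union. Let $f\colon\overline Y\to\PP^1$ be holomorphic, and
suppose that $f(Y)$ lies in a connected open set $\Sigma\subset\C$.

\begin{definition}
A point $y\in f^{-1}(\Sigma)$ is \emph{regular} if near $y$ there is a
holomorphic vector field $\xi$, tangent to every member of $\HH$, with
$df(\xi)\ne0$ at $y$. It is a \emph{simple critical point} if there are local
coordinates $u_1,\dots,u_k$ centered at $y$ such that the members of $\HH$
through $y$ are the $k$ coordinate hyperplanes and $f=f(y)+u_1+\dots+u_k$.
\end{definition}

The following lemma is a special case of stratified Morse theory~\cite{GM}. We
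include a direct proof.

\begin{lemma}
\label{lem:lef}
Suppose that all points of $f^{-1}(\Sigma)$ are regular except for one simple
critical point $p$. Let $D\to\Sigma$ be the universal covering, and put
$\wt Y=Y\times_\Sigma D$. If $d\in D$ does not lie over $f(p)$, then the
inclusion into $\wt Y$ of the fiber over $d$ is $(k-1)$-connected.
\end{lemma}

\begin{proof}
Near a regular point, any smooth vector field on $\Sigma$ lifts to one tangent to
all members of $\HH$: multiply $\xi$ by a suitable smooth complex function. Such
lifts can be patched by a partition of unity, and their flows preserve $Y$.
Since $f$ is proper on $\overline Y$, Ehresmann's argument shows that
$Y\to\Sigma$ is locally trivial over $\Sigma\setminus\{f(p)\}$.

We next examine a neighborhood of the critical value, which we may assume is $0$.
For small $\delta>0$, let $\Delta$ be the square $|\re t|<\delta$,
$|\im t|<\delta$, and put $Y_\Delta=Y\cap f^{-1}(\Delta)$. On a punctured
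neighborhood of $p$, consider
\begin{equation}
\label{eq:field}
v=\sum_{i=1}^k\frac{|u_i|^2}{|u|^2}\,\frac{\partial}{\partial\re u_i}.
\end{equation}
This field lifts $\partial/\partial\re t$ and is tangent to the coordinate
hyperplanes. By patching, we obtain a lift $v$ of $\partial/\partial\re t$ on
$f^{-1}(\Delta)\setminus\{p\}$ which is tangent to all members of $\HH$ and is
given by~\eqref{eq:field} for $0<|u|\le\delta$. Put
\[
\Theta=\{u\in\mathbb{R}^k \mid u_1<0,\dots,u_k<0,\ u_1+\dots+u_k>-\delta\}.
\]
This open simplex lies in the ball $|u|<\delta$, and its boundary is disjoint
from $Y_\Delta$. So $\Theta$ is a closed submanifold of $Y_\Delta$ of real
codimension $k$.

Along a trajectory of $v$ inside the ball, each $\im u_i$ is constant and each
$\re u_i$ is non-decreasing. This has two consequences. First, a backward
trajectory from $\Theta$ stays in $\Theta$ for as long as it lies over $\Delta$.
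Second, a forward trajectory in $Y_\Delta$ which tends to $p$ eventually lies in
$\Theta$. Hence a forward trajectory from $Y_\Delta\setminus\Theta$ neither meets
$\Theta$ nor tends to $p$. By properness, it is defined for as long as
$\re f<\delta$.

Flowing each point $y$ for time $\max(0,\delta/2-\re f(y))$ therefore gives a
deformation retraction of $Y_\Delta\setminus\Theta$ onto the part of $Y_\Delta$
where $\re f\ge\delta/2$. That part is a bundle over a contractible base. By
general position, the inclusion $Y_\Delta\setminus\Theta\subset Y_\Delta$ is
$(k-1)$-connected. Thus the inclusion into $Y_\Delta$ of the fiber over
$\delta/2$ is $(k-1)$-connected.

Finally, let $F$ be the fiber over $d$. The points of $D$ over $0$ form a closed
discrete set. So $D$ is an increasing union of open discs $D'$ containing $d$,
each of which contains only finitely many of these points. Given $D'$, surround
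those points by small squares, and join the squares to $d$ by arcs which meet
only at $d$. By local triviality, the part of $\wt Y$ over $D'$ is obtained from
$F$, up to homotopy, by attaching the mapping cylinders of finitely many maps
$F\to Y_\Delta$. Each of these maps is $(k-1)$-connected, so the inclusion of $F$
into that part is also $(k-1)$-connected. Passing to the union proves the lemma.
\end{proof}

\section{The arrangements and their coverings}
\label{sec:arr}

\subsection{Factorizations}
\label{subsec:fact}

For a flat $Z$ of $\A$, the localization $\A_Z$ consists of the hyperplanes
containing $Z$. By Terao's theorem~\cite{Te}, a partition of $\A$ is a
factorization if and only if the following two conditions hold.
\begin{enumerate}
\item[(F1)] Any choice of one hyperplane from each block is linearly independent.
\item[(F2)] Every non-empty localization meets some block in exactly one
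hyperplane.
\end{enumerate}

The inductively factored arrangements~\cite{JP,HR} form the smallest class of
partitioned arrangements which contains the empty ones and is closed under the
following rule. Suppose that $H$ belongs to a block $\B$, and that
$K\mapsto K\cap H$ is a bijection from $\A\setminus\B$ to the restriction $\A^H$.
If $\A\setminus\{H\}$ and $\A^H$, with the induced partitions, are in the class,
then so is $\A$.

We also recall a criterion from~\cite{BEZ}. An arrangement is supersolvable if it
has a filtration $\varnothing=\A_0\subset\dots\subset\A_\ell=\A$ in which $\A_i$
has rank $i$, and any two distinct hyperplanes of $\A_i\setminus\A_{i-1}$
intersect inside a member of $\A_{i-1}$. Localizations of supersolvable
arrangements are supersolvable.

Let $\mu_r$ be the group of $r$-th roots of unity, and write
$z_{k+1}=\zeta z_1$. We call the hyperplanes $E_i=\{z_i=z_{i+1}\}$, for
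$1\le i\le k$, the \emph{edges} of $\A_{r,k}$. Partition $\A_{r,k}$ into the
blocks
\[
\B_0=\bigl\{\{z_0=0\}\bigr\},\qquad
\B_i=\bigl\{\{z_i=\eta z_0\}\mid\eta\in\mu_r\bigr\}\cup\{E_i\}
\quad(1\le i\le k).
\]

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Choose one hyperplane from each block. On their intersection $z_0=0$, and for
each $i\ge1$ either $z_i=0$ or $z_i=z_{i+1}$. If the first alternative occurs for
some $i$, then going backwards around the cycle shows that all coordinates
vanish. Otherwise $z_1=\dots=z_k=\zeta z_1$, and again they all vanish. This
proves (F1).

A localization is the set of hyperplanes through some point $z$. If $z_0=0$, it
meets $\B_0$ in one hyperplane. Otherwise we may take $z_0=1$. Consider the
subsets
\[
S=\{i\mid z_i\in\mu_r\},\qquad S'=\{i\mid z\in E_i\}
\]
of $\{1,\dots,k\}$. If the localization is non-empty and meets no block in
exactly one hyperplane, then $S=S'\ne\varnothing$. For $i\in S$ we then have
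$z_{i+1}=z_i\in\mu_r$. Since $\zeta\in\mu_r$, the cyclic successor of $i$ belongs
to $S$. Hence $S=S'=\{1,\dots,k\}$. This gives both $z_1\in\mu_r$ and
$z_1=\zeta z_1$, which is impossible. So (F2) holds, and $\A_{r,k}$ is factored.

To see that it is inductively factored, consider first the subarrangements which
contain $\{z_0=0\}$ and no edges. Deleting a hyperplane $\{z_i=\eta z_0\}$, or
restricting to it, gives another arrangement of this kind. In the restriction,
the other members of the same block become $\{z_0=0\}$, so the bijection
condition holds. By induction, all these arrangements are inductively factored.

Now consider, for all $k\ge1$, the arrangements obtained from $\A_{r,k}$ by
omitting some edges. When $k=1$, the edge is $\{z_1=0\}$. We use induction on the
number of edges present. Let $E_i$ be one of them. If $k=1$, the restriction to
$E_i$ consists of $\{z_0=0\}$ alone. If $k\ge2$, the restriction eliminates
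$z_i$, and the traces of the hyperplanes $\{z_i=\eta z_0\}$ coincide with those
of the hyperplanes $\{z_{i+1}=\eta z_0\}$. The hyperplanes outside $\B_i$ have
distinct traces, which form an arrangement of the same kind with $k-1$ in place
of $k$. In both cases the bijection condition holds, and the deletion and the
restriction have fewer edges. This completes the induction.

Finally, $\A_{r,k}\setminus\{E_j\}$ is supersolvable for every $j$. To see this,
add the blocks in the order
\[
\B_0,\quad \B_j\setminus\{E_j\},\quad \B_{j-1},\dots,\B_1,\quad
\B_k,\dots,\B_{j+1}.
\]
Each block introduces one new coordinate. Two of its hyperplanes meet inside
$\{z_0=0\}$ or, if one of them is an edge $E_i$, inside an earlier hyperplane
$\{z_{i+1}=\eta z_0\}$. So the localization at any flat not contained in all the
edges is supersolvable. The only non-zero flat contained in all the edges is the
line $z_1=\dots=z_k=0$. The localization there consists of the $k$ independent
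hyperplanes $E_i$, and is also supersolvable.
\end{proof}

\subsection{Configuration spaces}
\label{subsec:conf}

From now on $k\ge3$ and $\Sigma=\C\setminus\mu_r$. Setting $x_i=z_i/z_0$ gives
$M\cong\C^*\times X$, where
\[
X=\{x\in\Sigma^k\mid x_1\ne x_2,\ \dots,\ x_{k-1}\ne x_k,\ x_k\ne\zeta x_1\}.
\]

Let $D\to\Sigma$ be the universal covering. The space $D$ is an open disc, and
the deck group $\Gamma$ is free of rank $r$. Choose a lift $\rho\colon D\to D$ of
the rotation $x\mapsto\zeta x$, and let $\alpha(\gamma)=\rho\gamma\rho^{-1}$ be
the induced automorphism of $\Gamma$. The function $x^r-1\colon\Sigma\to\C^*$
induces a surjection $\deg\colon\Gamma\to\Z$. Since this function is invariant
under the rotation,
\begin{equation}
\label{eq:deg}
\deg\circ\,\alpha=\deg.
\end{equation}

Define
\begin{align*}
C&=\{(y,y')\in D^2\mid y'\notin\Gamma y\},\\
\wh P&=\{y\in D^{k+1}\mid y_{i+1}\notin\Gamma y_i\text{ for }1\le i\le k\},\\
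\wh X&=\{y\in\wh P\mid y_{k+1}=\rho y_1\}.
\end{align*}
The group $\Gamma^{k+1}$ acts on $\wh P$. We regard $\Gamma^k$ as the subgroup
given by $\gamma_{k+1}=\alpha(\gamma_1)$, which preserves $\wh X$. The first $k$
coordinates identify $\wh X$ with the preimage of $X$ in $D^k$. Thus
$\wh X\to X$ is a regular covering with group $\Gamma^k$.

\begin{lemma}
\label{lem:path}
The space $\wh P$ is connected and aspherical. As a $\Gamma^{k+1}$-module,
\[
H_j(\wh P)\cong\bigoplus_{I\subset\{1,\dots,k\},\ |I|=j}\Z[\Gamma^I],
\]
where $(\gamma_1,\dots,\gamma_{k+1})$ acts on the basis $\Gamma^I$ by
\begin{equation}
\label{eq:action}
(g_i)_{i\in I}\longmapsto(\gamma_{i+1}\,g_i\,\gamma_i^{-1})_{i\in I}.
\end{equation}
Moreover, each fiber of $y_1\colon\wh P\to D$ includes into $\wh P$ as a homotopy
equivalence.
\end{lemma}

\begin{proof}
The first projection $C\to D$ is a fiber bundle, being a lift of the
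Fadell--Neuwirth bundle~\cite{FN} for two points of $\Sigma$. Its base is
contractible, and its fiber $D\setminus\Gamma y$ is a disc with a closed discrete
set removed. So $C$ is homotopy equivalent to a wedge of circles, and $H_1(C)$ is
freely generated by the meridians $m_g$ of the complex curves $y'=gy$, for
$g\in\Gamma$. An element $(\gamma,\gamma')\in\Gamma^2$ acts holomorphically and
sends $m_g$ to $m_{\gamma'g\gamma^{-1}}$.

Write $\wh P_k$ for $\wh P$, so that $\wh P_1=C$. Then $\wh P_k$ is the
restriction of the bundle $\wh P_{k-1}\times C\to\wh P_{k-1}\times D$ to the
graph of the last coordinate $y_k$. Since $D$ is contractible, the inclusion of
this graph is a homotopy equivalence. Hence so is the inclusion
$\wh P_k\subset\wh P_{k-1}\times C$. By induction, the equivariant map
\[
\wh P\longrightarrow C^k,\qquad
y\longmapsto\bigl((y_1,y_2),\dots,(y_k,y_{k+1})\bigr),
\]
is a homotopy equivalence. So $\wh P$ is connected and aspherical, and the
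K\"unneth theorem gives its homology. The last assertion holds because
$y_1\colon\wh P\to D$ is a composition of fiber bundles, hence a fibration, and
$D$ is contractible.
\end{proof}

\section{Non-aspherical complements}
\label{sec:main}

\subsection{Homotopy groups in low degrees}
\label{subsec:low}

We compare $\wh X$ with $\wh P$ by applying Lemma~\ref{lem:lef} to two maps which
have a fiber in common.

\begin{proposition}
\label{prop:conn}
The inclusion $\wh X\subset\wh P$ is bijective on $\pi_j$ for $0\le j\le k-2$.
\end{proposition}

\begin{proof}
Choose $a\in\Sigma\setminus\{0\}$ and a point $d\in D$ over $a$. Put
\[
\wh T=\{y\in\wh P\mid y_1=d\},\qquad
\wh F=\wh X\cap\wh T=\{y\in\wh P\mid y_1=d,\ y_{k+1}=\rho d\}.
\]
We will show that both $\wh F\subset\wh X$ and $\wh F\subset\wh T$ are
$(k-1)$-connected. This suffices, because $\wh T\subset\wh P$ is a homotopy
equivalence by Lemma~\ref{lem:path}.

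\smallskip
\emph{The inclusion $\wh F\subset\wh X$.} Write $x_{k+1}=\zeta x_1$. The space
$X$ is the complement in $(\PP^1)^k$ of the smooth hypersurfaces $x_i=\eta$, for
$\eta\in\mu_r\cup\{\infty\}$, and $x_i=x_{i+1}$. Take $f=x_1$. Only the $k$
hypersurfaces $x_i=x_{i+1}$ pass through the origin. The functions
$u_i=(x_i-x_{i+1})/(1-\zeta)$ are coordinates there, and their sum is $x_1$. So
the origin is a simple critical point.

Let $x$ be any other point with $x_1\in\Sigma$. At least one of the equations
$x_i=x_{i+1}$ fails at $x$. Let $s$ and $t$ be the first and the last index for
which it fails, and put
\[
\xi=\sum_{1\le i\le s}\frac{\partial}{\partial x_i}
+\zeta\sum_{t<i\le k}\frac{\partial}{\partial x_i}.
\]
At $x$, the coordinates moved by $\xi$ are equal to $x_1$ or $\zeta x_1$, so they
lie in $\Sigma$. Hence $\xi$ is defined near $x$ and is tangent to every
hypersurface $x_i=\eta$ through $x$. It is also tangent to $x_i=x_{i+1}$ for
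$i\ne s,t$: both sides move with velocity $1$ if $i<s$, with velocity $0$ if
$s<i<t$, and with velocity $\zeta$ if $i>t$. Since $df(\xi)=1$, the point $x$ is
regular.

As $a\ne0$, Lemma~\ref{lem:lef} shows that the inclusion of the fiber over $d$
into $X\times_\Sigma D$ is $(k-1)$-connected. Its pullback along the covering
$\wh X\to X\times_\Sigma D$ is the inclusion $\wh F\subset\wh X$.

\smallskip
\emph{The inclusion $\wh F\subset\wh T$.} Now fix $x_1=a$ and treat
$x_2,\dots,x_{k+1}$ as independent variables. The space $\wh T$ is a covering of
\[
T=\{(x_2,\dots,x_{k+1})\in\Sigma^k\mid x_i\ne x_{i+1}\text{ for }1\le i\le k\},
\]
which is again a complement of smooth hypersurfaces in $(\PP^1)^k$. Take
$f=x_{k+1}$. The point $(a,\dots,a)$ is a simple critical point, with coordinates
$u_i=x_{i+1}-x_i$. At any other point with $x_{k+1}\in\Sigma$, let $t$ be the
last index with $x_t\ne x_{t+1}$. As before, the field
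$\sum_{t<i\le k+1}\partial/\partial x_i$ shows that the point is regular.

The point $\rho d$ lies over $\zeta a\ne a$. By Lemma~\ref{lem:lef}, the
inclusion of the fiber over $\rho d$ into $T\times_\Sigma D$ is
$(k-1)$-connected. Its pullback along the covering $\wh T\to T\times_\Sigma D$ is
the inclusion $\wh F\subset\wh T$.
\end{proof}

\subsection{Homology of the fundamental group}
\label{subsec:hom}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Since $k\ge3$, Proposition~\ref{prop:conn} shows that $\wh X$ is connected and
that $N=\pi_1(\wh X)$ maps isomorphically to $\pi_1(\wh P)$. The covering
$\wh X\to X$ gives an extension
\[
1\longrightarrow N\longrightarrow\pi_1(X)\longrightarrow\Gamma^k
\longrightarrow1.
\]
The inclusion $\wh X\subset\wh P$ is $\Gamma^k$-equivariant, and $\wh P$ is
aspherical. Hence $H_j(N)\cong H_j(\wh P)$ as $\Gamma^k$-modules. By
Lemma~\ref{lem:path}, the Hochschild--Serre spectral sequence takes the form
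\[
E^2_{i,j}=\bigoplus_{|I|=j}H_i\bigl(\Gamma^k,\Z[\Gamma^I]\bigr)
\ \Longrightarrow\ H_{i+j}(\pi_1(X)),
\]
where $\Gamma^k$ acts by~\eqref{eq:action} with
$\gamma_{k+1}=\alpha(\gamma_1)$.

Suppose first that $|I|=j<k$. An element of $\Gamma^k$ sends $(g_i)_{i\in I}$ to
$(1,\dots,1)$ exactly when
\[
\gamma_i=\gamma_{i+1}g_i\qquad\text{for all }i\in I.
\]
We may choose the $\gamma_i$ with $i\in\{1,\dots,k\}\setminus I$ arbitrarily.
There is at least one such index, so these equations determine the remaining
$\gamma_i$ uniquely, going backwards around the cycle. Thus the action on
$\Gamma^I$ is transitive, and the stabilizer of $(1,\dots,1)$ is isomorphic to
$\Gamma^{k-j}$. Shapiro's lemma gives
\begin{equation}
\label{eq:rows}
E^2_{i,j}\cong H_i(\Gamma^{k-j})^{\oplus\binom kj}\qquad(j<k).
\end{equation}
These groups are finitely generated, since $\Gamma$ is free of finite rank.

Now let $I=\{1,\dots,k\}$. The group $E^2_{0,k}$ is free abelian on the set of
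orbits in $\Gamma^I$. The action changes the integer $\sum_i\deg g_i$ by
\[
\sum_{i=1}^k(\deg\gamma_{i+1}-\deg\gamma_i)
=\deg\alpha(\gamma_1)-\deg\gamma_1,
\]
which is zero by~\eqref{eq:deg}. So this integer is constant on orbits, and it
takes every value. Hence $E^2_{0,k}$ has infinite rank.

No non-zero differential leaves the position $(0,k)$. Those which enter it start
at the positions $(s,k-s+1)$, for $2\le s\le k+1$, where the groups are finitely
generated by~\eqref{eq:rows}. Therefore $E^\infty_{0,k}$ has infinite rank. It is
a subgroup of $H_k(\pi_1(X))$, which is a direct summand of $H_k(G)$ because
$G\cong\Z\times\pi_1(X)$. So $H_k(G)$ has infinite rank. Since $M$ has the
homotopy type of a finite complex, it is not aspherical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
For $2\le j\le k-2$, Proposition~\ref{prop:conn} and Lemma~\ref{lem:path} give
\[
\pi_j(M)\cong\pi_j(\wh X)\cong\pi_j(\wh P)=0.
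\]
Suppose that $\pi_{k-1}(M)$ were a finitely generated $\Z G$-module. Replace $M$
by a finite complex, and kill $\pi_{k-1}$ by attaching finitely many $k$-cells.
Then kill the higher homotopy groups by attaching cells of dimension greater than
$k$. The result is a $K(G,1)$ with finite $k$-skeleton, which contradicts
part~(2).
\end{proof}

\begin{remark}
The product $g=g_k\cdots g_1$ identifies the orbits indexing $E^2_{0,k}$ with the
twisted conjugacy classes $g\sim\alpha(\gamma)g\gamma^{-1}$ of $\Gamma$. The
rows~\eqref{eq:rows}, together with a single such class, already account for the
Poincar\'e polynomial of $X$:
\[
\sum_{j<k}\binom kj t^j(1+rt)^{k-j}+t^k=\bigl(1+(r+1)t\bigr)^k.
\]
The term $t^k$ corresponds to the unique fixed point of the rotation of $\Sigma$.
The factorization counts this fixed point, whereas the homology of the group
counts all the twisted conjugacy classes.
\end{remark}

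\section{Further questions}
\label{sec:quest}

Our examples do not decide the following.

\begin{enumerate}
\item Is every factored complex arrangement of rank three $K(\pi,1)$? The theorem
of Paris requires real equations, and Proposition~\ref{prop:conn} determines the
fundamental group only when the rank is at least four.

\item Suppose that the group of a factored arrangement has a finite classifying
space. Must the arrangement be $K(\pi,1)$?

\item Is there a factored arrangement with fewer than ten hyperplanes which is
not $K(\pi,1)$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bestvina, N.~Brady,
\emph{Morse theory and finiteness properties of groups},
Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Bi} R.~Bieri,
\emph{Homological dimension of discrete groups},
Queen Mary College Mathematics Notes, London, 1976.

\bibitem{BEZ} A.~Bj\"orner, P.~Edelman, G.~Ziegler,
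\emph{Hyperplane arrangements with a lattice of regions},
Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem{CFR} D.~Cohen, M.~Falk, R.~Randell,
\emph{Discriminantal bundles, arrangement groups, and subdirect products of free
groups}, Eur. J. Math. \textbf{6} (2020), 751--789.

\bibitem{DPS} A.~Dimca, S.~Papadima, A.~Suciu,
\emph{Non-finiteness properties of fundamental groups of smooth projective
varieties}, J. Reine Angew. Math. \textbf{629} (2009), 89--105.

\bibitem{Di} M.~DiPasquale,
\emph{A homological characterization for freeness of multi-arrangements},
Math. Ann. \textbf{385} (2023), 745--786.

\bibitem{DW} M.~DiPasquale, M.~Wakefield,
\emph{Free multiplicities on the moduli of $X_3$},
J. Pure Appl. Algebra \textbf{222} (2018), 3345--3359.

\bibitem{ER} P.~Edelman, V.~Reiner,
\emph{Not all free arrangements are $K(\pi,1)$},
Bull. Amer. Math. Soc. \textbf{32} (1995), 61--65.

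\bibitem{FN} E.~Fadell, L.~Neuwirth,
\emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{FR} M.~Falk, R.~Randell,
\emph{On the homotopy theory of arrangements, II},
in: Arrangements---Tokyo 1998, Adv. Stud. Pure Math. \textbf{27} (2000), 93--125;
arXiv:math/0002107.

\bibitem{GM} M.~Goresky, R.~MacPherson,
\emph{Stratified Morse theory}, Springer, Berlin, 1988.

\bibitem{HR} T.~Hoge, G.~R\"ohrle,
\emph{Addition-deletion theorems for factorizations of Orlik--Solomon algebras
and nice arrangements}, European J. Combin. \textbf{55} (2016), 20--40.

\bibitem{JP} M.~Jambu, L.~Paris,
\emph{Combinatorics of inductively factored arrangements},
European J. Combin. \textbf{16} (1995), 267--292.

\bibitem{OT} P.~Orlik, H.~Terao,
\emph{Arrangements of hyperplanes}, Springer, Berlin, 1992.

\bibitem{Pa} L.~Paris,
\emph{Topology of factored arrangements of lines},
Proc. Amer. Math. Soc. \textbf{123} (1995), 257--261.

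\bibitem{St} J.~Stallings,
\emph{A finitely presented group whose $3$-dimensional integral homology is not
finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.

\bibitem{Te} H.~Terao,
\emph{Factorizations of the Orlik--Solomon algebras},
Adv. Math. \textbf{91} (1992), 45--53.

\end{thebibliography}

\end{document}
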